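\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the slicing criterion for ind-smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of Tang's theorem that ind-smoothness, and more generally ind-$d$-smoothness of animated ring maps, can be checked on a constructible stratification. For $d\ge1$ we show that a map is ind-$d$-smooth exactly when its cotangent complex has tor-amplitude at most $d$, which reduces the theorem to linear algebra. For $d=0$ we use Hensel's lemma in classical rings. In particular, the criterion for flat maps of classical rings is proved without animated rings.
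\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
A ring map is \emph{ind-smooth} if its target is a filtered colimit of smooth algebras over its source. Popescu's theorem \cite{popescu}, \cite[\texttt{07GC}]{stacks} says that regular maps of Noetherian rings have this property, and its proof begins with a reduction to the case where the base is a field \cite[\texttt{07F1}]{stacks}. Tang discovered that a form of this reduction holds for arbitrary rings:

\begin{theorem}[{\cite[Theorem 1.2]{tang}}]\label{thm-classical}
    Let $R\to\Lambda$ be a flat map of classical rings and let $r\in R$. Suppose that the maps $R[1/r]\to\Lambda[1/r]$ and $R/rR\to\Lambda/r\Lambda$ are ind-smooth. Then $R\to\Lambda$ is ind-smooth.
\end{theorem}

In \cite{tang} this is derived, by a deformation argument, from a theorem on animated rings that involves the following notion.

\begin{definition}[{\cite[Definition 1.5]{tang}}]
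    Let $d\ge0$. An animated algebra $A$ over an animated ring $R$ is \emph{$d$-smooth} if $A$ is compact among animated $R$-algebras and $\L_{A/R}$ has tor-amplitude in $[0,d]$. Filtered colimits of such algebras are called \emph{ind-$d$-smooth}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{tang}}]\label{thm-main}
    Let $R\to\Lambda$ be a map of animated rings, $S\subseteq\pi_0(R)$ a multiplicative subset, and $d\ge0$. Suppose that:
    \begin{itemize}
        \item the map $S^{-1}R\to S^{-1}\Lambda$ is ind-$d$-smooth;
        \item the map of animated quotients $R/r\to\Lambda/r$ is ind-$d$-smooth for each $r\in S$.
    \end{itemize}
    Then $R\to\Lambda$ is ind-$d$-smooth.
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems, using no result of \cite{tang}. The proof there, the only one we know of, lowers the tor-amplitude of the cotangent complex of a compact algebra step by step, while keeping track of its localization. It relies on animated blowup algebras, on presentations of algebras controlled by $\mathrm{K}_0$, and on two desingularization lemmas for animated rings. We need none of these. Instead we first apply the hypotheses to $\L_{\Lambda/R}$, for which the slicing criterion is an easy d\'evissage (Lemma \ref{slicing}). For $d\ge1$ nothing more is needed, because of the following analog of Lazard's theorem, which we have not found in the literature.

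\begin{theorem}[Theorem \ref{lazard}]\label{thm-lazard}
    For $d\ge1$, a map $R\to\Lambda$ of animated rings is ind-$d$-smooth if and only if $\L_{\Lambda/R}$ has tor-amplitude in $[0,d]$.
\end{theorem}

This fails for $d=0$: the map from a nondiscrete valuation ring of rank $1$ to its residue field has zero cotangent complex and is not flat. We reduce the case $d=0$ to classical rings, where the argument is as follows. Write $\Lambda=P/I$ with $P$ ind-smooth and $(P,I)$ henselian. We have to lift to $P$ any solution in $\Lambda$ of a finite system of equations $f=0$ over $R$.
\begin{itemize}
    \item As $\L_{\Lambda/R}$ is flat, it is enough to solve a larger system, chosen in advance, modulo \emph{some} square-zero ideal of $P$ (\S\ref{lifting-problem}).
    \item The hypothesis on the quotients gives solutions modulo $r^2I$ for any $r\in S$ (\S\ref{lifting-lemma}).
    \item The hypothesis on the localization lets us improve such a solution, for a suitable $r$, to a point $b$ with $f(b)\in rI$ and $rf(b)=0$ (\S\ref{desingularization}). These two conditions force the ideal generated by $f(b)$ to have square zero.
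\end{itemize}

\begin{remark}[Zerodivisors]
    Approximation arguments in the style of Elkik \cite{elkik} would conclude that $f(b)=0$ from a bound on the $r$-power torsion. Such a bound is automatic for Noetherian rings, and it is a hypothesis in \cite[Theorem 2.2.16]{bouthier-cesnavicius}; see \cite{nakazato} for what can go wrong in general. In \cite{tang} the torsion is dealt with by passing to animated rings. Here we allow $f(b)$ to be nonzero, and the first step above removes the error.
\end{remark}

\subsection{Conventions}
Rings are commutative. They are animated in \S\ref{animated} and \S\ref{proof-main}, where tensor products are derived, and classical in \S\S\ref{lifting-problem}--\ref{proof-classical}. For the basic theory of animated rings, including cotangent complexes and square-zero extensions, see \cite[\S25]{sag} and \cite[\S5.1]{purity}.

Indexing is homological. A complex is \emph{$n$-connective} if its $\pi_i$ vanishes for $i<n$, and a map of complexes or rings is \emph{$n$-connective} if its fiber is. A $\Lambda$-complex $K$ has \emph{tor-amplitude $\le d$} if $\pi_i(K\otimes_\Lambda M)=0$ for all $i>d$ and all classical $\pi_0(\Lambda)$-modules $M$. This condition is preserved by base change and filtered colimits. Cotangent complexes are connective, so for them it means tor-amplitude in $[0,d]$. A connective $K$ has tor-amplitude $\le0$ if and only if it is \emph{flat}, meaning that $\pi_0(K)$ is flat over $\pi_0(\Lambda)$ and $\pi_*(K)=\pi_*(\Lambda)\otimes_{\pi_0(\Lambda)}\pi_0(K)$ \cite[Theorem 7.2.2.15]{ha}. Over a classical ring, the $0$-smooth algebras are the classical smooth algebras \cite[Theorem 2.2.2.6]{hag}.

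For a column $f=(f_1,\ldots,f_m)$ of polynomials, $(f)$ denotes the ideal they generate and $Df=(\partial f_i/\partial x_j)$ their Jacobian matrix, which has $m$ rows. A vector or matrix is said to lie in an ideal if its entries do.

\subsection{Acknowledgements}
Theorems \ref{thm-classical} and \ref{thm-main} are due to Tang, who records that Gabber had announced the case $R/rR=\Lambda/r\Lambda$ of the former. The general plan of lifting modulo a power of $r$ and then desingularizing comes from the proof of Popescu's theorem, as presented in \cite[\texttt{07BW}]{stacks} and adapted in \cite{tang}. The substitution in Lemma \ref{newton} is the one in Tougeron's form of Newton's method; see \cite[\S5]{artin}, \cite{elkik}, and, for ideals of the form $r^nI$, \cite[\S5.4]{gabber-ramero}. Building algebras from cells and controlling them by the cotangent complex is a standard method, used for instance in \cite[Theorem 7.4.3.18]{ha} and in \cite[\S2.2]{tang}.

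\section{Animated ring theory}\label{animated}

\subsection{Cellular algebras}
Fix a ring $R$. We will recognize filtered colimits by the usual criterion.

\begin{lemma}[cf.\ {\cite[\texttt{07C3}]{stacks}}]\label{criterion}
    Let $\mathcal{C}$ be a class of compact $R$-algebras. An $R$-algebra $\Lambda$ is a filtered colimit of members of $\mathcal{C}$ if and only if every map from a compact $R$-algebra to $\Lambda$ factors through a member of $\mathcal{C}$. In particular, such $\Lambda$ are closed under filtered colimits. The same holds for classical algebras, with finite presentation in place of compactness.
\end{lemma}

\begin{proof}
    Necessity follows from compactness. Conversely, the category of compact algebras with a map to $\Lambda$ is filtered and has colimit $\Lambda$. A full subcategory of a filtered category that receives a map from every object is filtered and cofinal.
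\end{proof}

\begin{definition}[Cells]
    Let $A$ be a ring. To \emph{attach $0$-cells} to $A$ is to adjoin polynomial variables. For $k\ge1$, to \emph{attach $k$-cells} along a family of classes $\alpha_i\in\pi_{k-1}(A)$ is to form the pushout of the two maps $\LSym_A(\bigoplus_iA[k-1])\to A$ given by $(\alpha_i)$ and by $0$. Thus extending a map $A\to B$ over these cells amounts to choosing nullhomotopies of the $\alpha_i$ in $B$.

    An $R$-algebra is \emph{$n$-cellular} if it is obtained from $R$ by attaching $0$-cells, then $1$-cells, and so on up to $n$-cells. It is \emph{finite $n$-cellular} if finitely many cells suffice.
\end{definition}

For example, the finite $1$-cellular algebras are the animated quotients of the rings $R[x_1,\ldots,x_n]$ by finitely many elements.

\begin{remark}\label{obstruction}
    Let $A'$ be obtained from $A$ by attaching $k$-cells along $(\alpha_i)$, and let $P\to\Lambda$ be a map with fiber $I$. Suppose we are given $A'\to\Lambda$ and a lift $A\to P$ of its restriction to $A$. For $k\ge1$, the image of $\alpha_i$ in $P$, together with its nullhomotopy in $\Lambda$, defines a class in $\pi_{k-1}(I)$. The lift extends to a lift $A'\to P$ if and only if all these classes vanish. For $k=0$ the lift extends as soon as $\pi_{-1}(I)=0$.
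\end{remark}

\begin{lemma}\label{cells}
    Let $\Lambda$ be an $R$-algebra and $n\ge0$.
    \begin{enumerate}
        \item\label{cells-finite} Finite $n$-cellular algebras are $n$-smooth, and every $n$-cellular algebra is a filtered colimit of finite $n$-cellular algebras.
        \item\label{cells-lift} A map from an $n$-cellular algebra to $\Lambda$ lifts along any $n$-connective map $P\to\Lambda$ of $R$-algebras.
        \item\label{cells-skeleta} We have $\Lambda=\colim(P_0\to P_1\to\cdots)$, where each $P_n$ is $n$-cellular and $P_n\to\Lambda$ is $n$-connective.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (\ref{cells-finite}) Attaching one $k$-cell to a compact algebra $A$ gives a compact algebra $A'$ with $\L_{A'/A}=A'[k]$, whence the first claim. The second is clear for $n=0$. For $n>0$, Lemma \ref{criterion} reduces us to an algebra with finitely many $n$-cells. The algebra to which these are attached is, by induction, a filtered colimit of finite $(n-1)$-cellular algebras $B_j$. The attaching classes come from some $B_j$, and attaching cells commutes with the colimit over the later stages.

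    (\ref{cells-lift}) This follows from Remark \ref{obstruction}.

    (\ref{cells-skeleta}) Let $P_0$ be a polynomial algebra surjecting onto $\pi_0(\Lambda)$. Given $P_n$, put $I_n=\fib(P_n\to\Lambda)$. An element of $\pi_n(I_n)$ gives a class in $\pi_n(P_n)$ with a nullhomotopy in $\Lambda$. Attach one $(n+1)$-cell for each such element to get $P_{n+1}\to\Lambda$. The fiber $F$ of $P_n\to P_{n+1}$ is $n$-connective, since this map is a base change of the $n$-connective augmentation $\LSym_\Z(\bigoplus\Z[n])\to\Z$. By construction $\pi_n(F)\to\pi_n(I_n)$ is onto. The fiber sequence $F\to I_n\to I_{n+1}$ now shows that $I_{n+1}$ is $(n+1)$-connective.
\end{proof}

\subsection{Tor-amplitude}
We need two facts from linear algebra.

\begin{lemma}\label{slicing}
    Let $K$ be a complex over a ring $\Lambda$, and let $S\subseteq\pi_0(\Lambda)$ be the multiplicative subset generated by a set $T$. Suppose that the base changes of $K$ to $S^{-1}\Lambda$, and to the classical quotients $\pi_0(\Lambda)/(t)$ for $t\in T$, have tor-amplitude $\le d$. Then so does $K$.
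\end{lemma}

\begin{proof}
    Call a classical $\pi_0(\Lambda)$-module $M$ \emph{good} if $\pi_i(K\otimes_\Lambda M)=0$ for $i>d$. Good modules are closed under extensions, filtered colimits, and kernels of surjections between good modules. Modules killed by an element of $T$ are good, hence so are modules killed by an element of $S$, hence so are all $S$-torsion modules. For any $M$, the module $S^{-1}M$ is good, and $M\to S^{-1}M$ has $S$-torsion kernel and cokernel. So the image of this map is good, and then $M$ is good.
\end{proof}

\begin{lemma}\label{phantom}
    Let $K\to L\to N$ be maps of complexes over a ring $\Lambda$. If $K$ is perfect, $L$ has tor-amplitude $\le n$, and $N$ is $(n+1)$-connective, then the composite is nullhomotopic.
\end{lemma}

\begin{proof}
    View $K\to L$ as a class in $\pi_0(K^\vee\otimes L)$. The complex $\tau_{<-n}K^\vee$ has finitely many nonzero homotopy groups, all in degrees $<-n$, so $\pi_0((\tau_{<-n}K^\vee)\otimes L)=0$. Hence our class comes from $\pi_0((\tau_{\ge-n}K^\vee)\otimes L)$. Its image in $\pi_0(K^\vee\otimes N)$ therefore comes from $\pi_0((\tau_{\ge-n}K^\vee)\otimes N)$, which is zero by connectivity.
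\end{proof}

\subsection{Cotangent complexes}
We use the standard Hurewicz theorem for animated rings \cite[Proposition 25.3.6.1]{sag}: if $P\to\Lambda$ has $n$-connective fiber $I$ and $n\ge1$, then the map $I\otimes_P\Lambda\to\L_{\Lambda/P}[-1]$ induced by the universal derivation is $(n+2)$-connective.

\begin{theorem}\label{lazard}
    For $d\ge1$ and an $R$-algebra $\Lambda$, the following are equivalent:
    \begin{enumerate}
        \item\label{laz-cell} $\Lambda$ is a filtered colimit of finite $d$-cellular algebras.
        \item\label{laz-smooth} $\Lambda$ is ind-$d$-smooth.
        \item\label{laz-tor} $\L_{\Lambda/R}$ has tor-amplitude $\le d$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    Lemma \ref{cells}(\ref{cells-finite}) gives (\ref{laz-cell})$\Rightarrow$(\ref{laz-smooth}), and (\ref{laz-smooth})$\Rightarrow$(\ref{laz-tor}) holds because cotangent complexes commute with filtered colimits. Assume (\ref{laz-tor}). By Lemma \ref{cells}, any map from a compact algebra to $\Lambda$ factors through a finite $(n+1)$-cellular algebra for some $n\ge d$. By Lemma \ref{criterion} and descending induction, it suffices to show that for $n\ge d$, a map $A\to\Lambda$ from a finite $(n+1)$-cellular algebra factors through a finite $n$-cellular one.

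    Choose an $n$-connective map $P\to\Lambda$ with $P$ an $n$-cellular algebra, and let $I$ be its fiber. By Lemma \ref{cells}(\ref{cells-finite}) it is enough to lift $A\to\Lambda$ to $P$. Let $P'\to\Lambda$ be the square-zero extension of $P$-algebras classified by the universal derivation $\Lambda\to\L_{\Lambda/P}$. Its fiber is $\L_{\Lambda/P}[-1]$, and on fibers over $\Lambda$ the map $P\to P'$ induces, up to sign, the composite
    $$I\to I\otimes_P\Lambda\to\L_{\Lambda/P}[-1].$$
    The first arrow has the $2n$-connective fiber $I\otimes_PI$, and the second is $(n+2)$-connective. As $n\ge1$, the composite is $(n+1)$-connective. It follows that $P\to P'$ is $(n+1)$-connective and that $\L_{\Lambda/P}$ is $(n+1)$-connective.

    The obstruction to lifting $A\to\Lambda$ to $P'$ is the composite
    $$\L_{A/R}\otimes_A\Lambda\to\L_{\Lambda/R}\to\L_{\Lambda/P},$$
    which vanishes by Lemma \ref{phantom}. The resulting map $A\to P'$ lifts to $P$ by Lemma \ref{cells}(\ref{cells-lift}).
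\end{proof}

\section{Proofs of the main results}

Until \S\ref{proof-main}, all rings and modules are classical, and $\Lambda$ is an algebra over a ring $R$. From \S\ref{animated} we use only the classical cases of Lemmas \ref{criterion} and \ref{slicing}. We say that $\L_{\Lambda/R}$ is \emph{flat} if it has tor-amplitude $\le0$. This is the case when $\Lambda$ is ind-smooth.

\subsection{The lifting problem}\label{lifting-problem}
The next lemma is a substitute for formal smoothness. What matters is that $A'$ does not depend on $C$ or $N$.

\begin{lemma}\label{nilpotent}
    Suppose that $\L_{\Lambda/R}$ is flat, and let $k\ge1$. Every map $A\to\Lambda$ from a finitely presented $R$-algebra factors as $A\to A'\to\Lambda$, where $A'$ is finitely presented and has the following property: for every $R$-algebra $C$, ideal $N\subseteq C$ with $N^k=0$, and map $A'\to C/N$, the composite $A\to C/N$ lifts to $C$.
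\end{lemma}

\begin{proof}
    It suffices to treat $k=2$, as we can then iterate the construction and lift successively along $C/N^{i+1}\to C/N^i$. Write $A=R[x_1,\ldots,x_n]/(f_1,\ldots,f_m)$. Adjoin further variables to get a polynomial algebra $F\supseteq R[x]$ with $\Lambda=F/J$. The complex $J/J^2\to\Omega_{F/R}\otimes_F\Lambda$ is the truncation $\tau_{\le1}\L_{\Lambda/R}$ \cite[\texttt{08RB}]{stacks}, so for every $\Lambda$-module $M$ the map
    $$J/J^2\otimes_\Lambda M\to\Omega_{F/R}\otimes_FM$$
    has kernel $\pi_1(\L_{\Lambda/R}\otimes^{\mathrm{L}}_\Lambda M)=0$. Take $M=\coker(Df\colon\Lambda^{\oplus n}\to\Lambda^{\oplus m})$. The vector $f\in(J/J^2)^{\oplus m}$ defines a class in the source. Its image is the class of $\d f=Df\cdot\d x$, which is zero. Hence $f\equiv Df\cdot u\pmod{J^2}$ for some $u\in J^{\oplus n}$, and Taylor's formula gives $f(x-u)\in J^2$.

    Choose a subalgebra $F'\subseteq F$ generated by finitely many of the variables, including the $x_j$, and a finitely generated ideal $J'\subseteq J\cap F'$ of $F'$, such that $u\in J'$ and $f(x-u)\in J'^2$. Put $A'=F'/J'$. Then $x\mapsto x-u$ defines a map $A\to F'/J'^2$, and its composite with $F'/J'^2\to A'\to\Lambda$ is the given map. Any map $A'\to C/N$ lifts to a map $F'\to C$, which sends $J'$ into $N$ and so kills $J'^2$. The composite $A\to F'/J'^2\to C$ is the required lift.
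\end{proof}

\subsection{The lifting lemma}\label{lifting-lemma}
Recall Hensel's lemma in the following form: if $(P,I)$ is a henselian pair and $B$ is a smooth $P$-algebra, then every $P$-algebra map $B\to P/I$ lifts to $P$ \cite[\texttt{07M7}, \texttt{09XI}]{stacks}. Recall also that for any quotient ring $\bar P$ of $P$, the pair $(\bar P,I\bar P)$ is again henselian \cite[\texttt{09XK}]{stacks}.

Choose a surjection from a polynomial $R$-algebra to $\Lambda$, and let $(P,I)$ be the henselization of the polynomial algebra along the kernel \cite[\texttt{0A02}]{stacks}. Then $P/I=\Lambda$. Moreover $P$ is a filtered colimit of \'etale algebras over the polynomial algebra, so it is ind-smooth over $R$.

\begin{lemma}[cf.\ {\cite[\texttt{07CM}, \texttt{07CP}]{stacks}}]\label{approximate}
    Suppose that $\Lambda$ is flat over $R$ and that $\L_{\Lambda/R}$ is flat. Let $t\in R$ be such that $R/tR\to\Lambda/t\Lambda$ is ind-smooth. Then for all $k\ge0$, every map $A\to\Lambda$ from a finitely presented $R$-algebra lifts to $P/t^kI$.
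\end{lemma}

\begin{proof}
    For $k=0$ there is nothing to do. Let $k=1$. The map $A\to\Lambda/t\Lambda$ factors through a smooth $R/tR$-algebra, so Hensel's lemma in $P/tP$ lifts it to $P/tP$. We get a lift of $A\to\Lambda$ to
    $$P/tP\times_{\Lambda/t\Lambda}\Lambda=P/(tP\cap I).$$
    Since $\Lambda$ is flat, $I/tI\to P/tP$ is injective, that is, $tP\cap I=tI$.

    For $k>1$, choose $A\to A'\to\Lambda$ as in Lemma \ref{nilpotent} and lift $A'\to\Lambda$ to $P/tI$. As $(tI)^k\subseteq t^kI$, the composite $A\to P/tI$ lifts to $P/t^kI$.
\end{proof}

\subsection{The desingularization lemma}\label{desingularization}
An algebra is \emph{standard smooth} if it has a finite presentation with $e$ relations whose Jacobian matrix has an $e\times e$ minor that is invertible in the algebra. Every ind-smooth algebra is a filtered colimit of standard smooth algebras \cite[\texttt{07CI}]{stacks}. Clearing denominators, we get the following.

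\begin{lemma}\label{presentation}
    Let $S\subseteq R$ be a multiplicative subset with $S^{-1}R\to S^{-1}\Lambda$ ind-smooth, and let $R[x]/(f)\to\Lambda$ be a map from a finitely presented algebra. Then there are a finite list of variables $z=(x,y)$, a map $R[z]\to\Lambda$ extending $R[x]\to\Lambda$, elements $g=(g_1,\ldots,g_c)$ of its kernel, a matrix $G$ over $R[z]$, and $r\in S$, such that in $R[z]$ we have
    \begin{equation}\label{relations}
        rf\in(g)\qquad\text{and}\qquad Dg\cdot G\equiv r\cdot\mathrm{id}_c\pmod{(g)}.
    \end{equation}
\end{lemma}

\begin{proof}
    The map $S^{-1}R[x]/(f)\to S^{-1}\Lambda$ factors through a standard smooth algebra $C=S^{-1}R[y]/(h)$, say by $x\mapsto\varphi(y)$. Rescaling the $y_j$ by elements of $S$, we may assume that their images come from $\Lambda$, and we choose preimages to define $R[z]\to\Lambda$. Put $g=(x-\varphi(y),h(y))$. Then $S^{-1}R[z]/(g)=C$, so $f\in(g)$ in $S^{-1}R[z]$. The matrix $Dg$ is block triangular with diagonal blocks $\mathrm{id}$ and $Dh$, so it has a right inverse over $C$. Rescale the $g_j$ by elements of $S$ so that they come from elements of $R[z]$ that vanish in $\Lambda$. Now (\ref{relations}) holds in $S^{-1}R[z]$ with $r=1$, and multiplying by a suitable element of $S$ gives (\ref{relations}) in $R[z]$.
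\end{proof}

\begin{lemma}[cf.\ {\cite[\S5.4]{gabber-ramero}}]\label{newton}
    Let $f$, $g$, $G$ and $r$ satisfy (\ref{relations}), and let $(P,I)$ be a henselian pair with $P$ an $R$-algebra. Let $a$ be a $P$-valued point of $R[z]$ with $f(a),g(a)\in r^2I$. Then there is a $P$-valued point $b\equiv a\pmod I$ such that the ideal $(f(b))$ has square zero.
\end{lemma}

\begin{proof}
    Write $g(a)=r^2e$ with $e\in I^{\oplus c}$. By (\ref{relations}) we can write $Dg(a)G(a)=r(\mathrm{id}_c+U)$ with $U\in I$. In new variables $w=(w_1,\ldots,w_c)$, Taylor's formula gives
    $$g\bigl(a+rG(a)w\bigr)=r^2H(w),\qquad H(w)=e+(\mathrm{id}_c+U)w+Q(w),$$
    where $Q\in P[w]^{\oplus c}$ has only terms of degree $\ge2$. Modulo $I$ we have $H(0)=0$ and $DH(0)=\mathrm{id}_c$. Hensel's lemma for the \'etale $P$-algebra $(P[w]/(H))[1/\det DH]$ thus gives $w_0\in I^{\oplus c}$ with $H(w_0)=0$.

    Put $b=a+rG(a)w_0$. Then $g(b)=0$, so $rf(b)=0$ by (\ref{relations}). Also $b\equiv a\pmod{rI}$, so $f(b)\in rI$. Hence $f_i(b)f_j(b)\in rf_i(b)I=0$ for all $i$ and $j$.
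\end{proof}

\subsection{Proof of the classical theorem}\label{proof-classical}
Theorem \ref{thm-classical} is the case $T=\{r\}$, $S=\{1,r,r^2,\ldots\}$ of the following proposition. The case $T=S$ will be used in \S\ref{proof-main}.

\begin{proposition}\label{classical}
    Let $\Lambda$ be flat over $R$. Let $S\subseteq R$ be a multiplicative subset and $T\subseteq S$ a subset such that every element of $S$ is a power of an element of $T$. If $S^{-1}R\to S^{-1}\Lambda$ is ind-smooth and $R/tR\to\Lambda/t\Lambda$ is ind-smooth for all $t\in T$, then $R\to\Lambda$ is ind-smooth.
\end{proposition}

\begin{proof}
    Since $\Lambda$ is flat, the derived base changes of $\L_{\Lambda/R}$ to $S^{-1}\Lambda$ and to $\Lambda/t\Lambda$ are the cotangent complexes of the maps in the hypothesis \cite[\texttt{08QQ}]{stacks}. So $\L_{\Lambda/R}$ is flat by Lemma \ref{slicing}.

    Let $(P,I)$ be as in \S\ref{lifting-lemma}. As $P$ is ind-smooth, by Lemma \ref{criterion} it suffices to lift to $P$ any map $A\to\Lambda$ from a finitely presented $R$-algebra. Choose $A\to A'\to\Lambda$ as in Lemma \ref{nilpotent} with $k=2$, and write $A'=R[x]/(f)$. Apply Lemma \ref{presentation} to $A'\to\Lambda$ to get $z$, $g$, $G$ and $r$.

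    The element $r^2$ is a power of some $t\in T$, so Lemma \ref{approximate} lifts the map $R[z]/(f,g)\to\Lambda$ to $P/r^2I$. In other words, the image of $z$ in $\Lambda$ lifts to a $P$-valued point $a$ with $f(a),g(a)\in r^2I$. Take $b$ as in Lemma \ref{newton}, and let $N=(f(b))\subseteq I$. The $x$-coordinates of $b$ define a lift $A'\to P/N$ of $A'\to\Lambda$. Since $N^2=0$, the composite $A\to P/N$ lifts to $P$ by the choice of $A'$.
\end{proof}

\subsection{Proof of the main theorem}\label{proof-main}
We return to animated rings, and let $R$, $\Lambda$, $S$ and $d$ be as in Theorem \ref{thm-main}. The base changes of $\L_{\Lambda/R}$ to $S^{-1}\Lambda$ and to $\Lambda/r$, for $r\in S$, are cotangent complexes of ind-$d$-smooth maps, so they have tor-amplitude $\le d$. The same then holds for the further base change to $\pi_0(\Lambda/r)=\pi_0(\Lambda)/(r)$. By Lemma \ref{slicing}, $\L_{\Lambda/R}$ has tor-amplitude $\le d$. If $d\ge1$, Theorem \ref{lazard} finishes the proof.

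Let $d=0$. The base changes of the $R$-algebra $\Lambda$ to the classical rings $S^{-1}\pi_0(R)$ and $\pi_0(R)/(r)$ are ind-$0$-smooth, so they are classical ind-smooth algebras, and in particular flat. Tor-amplitude over a ring can be checked after base change to its $\pi_0$, so Lemma \ref{slicing}, applied to the $R$-complex $\Lambda$, shows that $\Lambda$ is flat over $R$. Thus $\pi_0(\Lambda)=\Lambda\otimes_R\pi_0(R)$ satisfies the hypotheses of Proposition \ref{classical} with $T=S$, and it is ind-smooth over $\pi_0(R)$.

It remains to pass from $\pi_0(\Lambda)$ to $\Lambda$. By Theorem \ref{lazard} with $d=1$, the algebra $\Lambda$ is a filtered colimit of finite $1$-cellular algebras. So by Lemma \ref{criterion} we need only factor a map $A\to\Lambda$ through a $0$-smooth algebra when $A$ is the animated quotient of $R[x]$ by finitely many elements $f$.

Apply Lemma \ref{presentation} to $\pi_0(A)\to\pi_0(\Lambda)$ and the multiplicative subset $\{1\}$. We get $z=(x,y)$ and $g=(g_1,\ldots,g_c)$ in $\pi_0(R)[z]$ such that $f\in(g)$ and $Dg$ is right invertible modulo $(g)$. Let $B$ be obtained from $R[z]$ by attaching $1$-cells along the $g_j$. Then $\L_{B/R}$ is the cofiber of the map of finite free $B$-modules given by the transpose of $Dg$. This map has a left inverse, so $B$ is $0$-smooth. Since the $g_j$ vanish in $\pi_0(\Lambda)$, the map $R[x]\to A\to\Lambda$ extends to $B$. Extend it further to a polynomial $B$-algebra $P$ with $\pi_0(P)\to\pi_0(\Lambda)$ surjective, and let $I=\fib(P\to\Lambda)$.

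By flatness, $\pi_1(\Lambda)=\pi_1(R)\otimes_{\pi_0(R)}\pi_0(\Lambda)$. Hence $\pi_1(P)\to\pi_1(\Lambda)$ is surjective, and so $\pi_0(I)\to\pi_0(P)$ is injective. By Remark \ref{obstruction}, the obstructions to extending $R[x]\to P$ to a lift of $A\to\Lambda$ are classes in $\pi_0(I)$ whose images in $\pi_0(P)$ are the $f_i$. These images vanish because $f\in(g)$. So $A\to\Lambda$ lifts to $P$. As $A$ is compact, the lift factors through a polynomial $B$-algebra in finitely many variables, which is $0$-smooth over $R$. \qed

\end{document}
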